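\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\matF}{\mathbb{F}}

\title[Algebraic fibrations by hand]{Algebraic fibrations of hyperbolic manifolds \\ up to dimension 8, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Italiano, Martelli, and Migliorini showed that for $5\leq n\leq 8$ some finite-volume hyperbolic $n$-manifold has an infinite cyclic cover with infinitely many cusps of maximal rank and finitely generated fundamental group, and that this group can be taken finitely presented when $n=7,8$. Their proof uses a computer to examine tens of thousands of simplicial complexes.

We give a short proof that needs no computer. We keep their right-angled polytopes, and choose states for which all the links can be treated at once. In dimension 7 the states are governed by a parity condition, and in dimension 8 by a heptagon.
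\end{abstract}

\maketitle

\section*{Introduction}

This paper contains an elementary proof of the following result of Italiano, Martelli, and Migliorini \cite[Theorem 1]{IMM}. By a hyperbolic manifold we mean a complete, connected, orientable one.

\begin{teo} \label{main:teo}
Let $5\leq n\leq 8$. There exist a hyperbolic $n$-manifold $M^n$ of finite volume and a map $f\colon M^n\to S^1$ with these properties:
\begin{enumerate}
\item $f_*\colon \pi_1(M^n)\to\matZ$ is onto and $\ker f_*$ is finitely generated;
\item $\widetilde M^n=\matH^n/\ker f_*$ has infinitely many cusps of maximal rank;
\item if $n=7$ or $8$, then $\ker f_*$ is finitely presented.
\end{enumerate}
\end{teo}

\subsection*{Outline of the proof}
The framework is that of \cite{IMM}, which follows Jankiewicz -- Norin -- Wise \cite{JNW}. One starts from a right-angled polytope $P^n\subset\matH^n$. A \emph{colouring} of its facets determines $M^n$, and a set of facets, called a \emph{state}, determines $f$. By Bestvina -- Brady \cite{BB}, the kernel of $f_*$ is finitely generated, or finitely presented, as soon as every state in a certain orbit spans a connected, or simply connected, complex.

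The difficulty lies in checking this condition. In \cite{IMM} a program does it for $n=6,7,8$. The orbits used there for $P^7$ and $P^8$ come from the octonions; they have $2^{14}$ and $2^{15}$ states, which the program sorts into $106$ and $185$ isomorphism types and then tests. We replace this computation with three direct arguments.
\begin{itemize}
\item For $n=5,6$, every state lies within two steps of a simplex.
\item For $n=7$, we build every state from a simplex by adding vertices with connected links. A parity condition supplies the few connecting vertices that are needed.
\item For $n=8$, the facets are the $240$ roots of $E_8$, and only the $112$ integral ones matter. On these a state is recorded by a graph with eight vertices. Up to switching and taking complements, this graph is always a heptagon together with an isolated vertex.
\end{itemize}

We use without proof the existence of the polytopes, textbook facts on Coxeter groups and cusps, and the Bestvina -- Brady criterion. No result of \cite{IMM} is assumed.

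\subsection*{Related work}
We list the nearest results and the ideas that we borrow.

\subsubsection*{Algebraic fibrations}
The choice of the polytopes is due to \cite{IMM}, and so is the observation that $f$ is trivial on a cusp whose opposite facets have distinct colours. For $n=5$ we also use their colouring and their states. Llosa Isenrich, Martelli, and Py \cite{LMP} showed, again with a computer, that the kernel found in \cite{IMM} for $n=8$ is of type ${\rm F}_3$; we make no such claim for ours.

The theorems of Kielak \cite{K} and Fisher \cite{F} produce virtual algebraic fibrations in great generality, but they do not give finite presentability. Italiano, Migliorini, and Ng \cite{IMN} obtain finitely presented kernels in Coxeter groups that they design for the purpose. We know of no earlier proof of Theorem \ref{main:teo} for $n=7,8$ that avoids a machine computation.

\subsubsection*{Fibrations}
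Hyperbolic manifolds that fiber over the circle have since been built from the same polytopes, by Italiano, Martelli, and Migliorini \cite{IMM2} in dimension 5 and by Guo \cite{G} in dimension 7. A fibration is non-trivial on every cusp, so those maps do not satisfy (2).

\subsubsection*{Combinatorial tools}
Switching of graphs and the associated double covers belong to the theory of two-graphs, see Seidel \cite{S}. The comparison between a graph and its line graph in Lemma \ref{integral:lemma} is a weak form of a theorem of Adamaszek \cite[Theorem 5.2]{A}. Our treatment of the half-integral roots for $n=8$ resembles that of the dead vertices in Meier -- Meinert -- VanWyk \cite{MMV}.

\subsection*{Structure of the paper}
Section \ref{M:section} describes the polytopes and their colourings. In Section \ref{f:section} we choose the states, study their orbits, and deduce Theorem \ref{main:teo}.

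\section{The manifolds $M^n$} \label{M:section}

\subsection{Colours}
Let $P\subset\matH^n$ be a right-angled polytope of finite volume, and let $G$ be the adjacency graph of its facets. The reflections $r_v$ in the facets generate a lattice $W$, which is the right-angled Coxeter group of $G$: the defining relations say that $r_v^2=1$, and that $r_u$ and $r_v$ commute when $u$ and $v$ are adjacent. We need three standard facts, for which we refer to \cite{D}.
\begin{itemize}
\item Any set of generators generates the Coxeter group of the subgraph it spans.
\item Every element of finite order is conjugate to a product $r_{v_1}\cdots r_{v_k}$, where $v_1,\ldots,v_k$ are pairwise adjacent.
\item $W$ acts properly and cocompactly on a contractible cube complex, the \emph{Davis complex}. Its vertex set is $W$, and its cubes are the cosets $g\langle r_{v_1},\ldots,r_{v_k}\rangle$ with $v_1,\ldots,v_k$ pairwise adjacent. Every vertex link is the flag complex of $G$.
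\end{itemize}

A \emph{colouring} is a surjection $\kappa$ from the vertices of $G$ to $\{1,\ldots,c\}$ that takes distinct values on adjacent vertices. Sending $r_v$ to the $\kappa(v)$-th basis vector defines a homomorphism $\rho\colon W\to\matZ_2^c$. Its kernel $\Gamma$ is torsion-free by the second fact, and preserves orientation because its elements have even length. So $M=\matH^n/\Gamma$ is a hyperbolic manifold of finite volume.

\subsection{The right-angled polytopes} \label{polytopes:subsection}
Let $e_0,\ldots,e_7$ be the standard basis of $\matR^8$. The root system $E_8$ consists of the \emph{integral} roots $\pm e_i\pm e_j$ with $i\neq j$, and of the \emph{half-integral} roots $\frac12(\pm1,\ldots,\pm1)$ with an even number of minus signs. Let $G_8$ be the graph on the roots in which $u$ and $v$ are adjacent, written $u\sim v$, when $u\cdot v=1$. For $n=5,6,7$ let $G_n$ be the subgraph spanned by the common neighbours of
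$$e_0+e_n,\ \ldots,\ e_0+e_7.$$
These graphs are the 1-skeleta of the Gosset polytope $4_{21}$ and of its successive vertex figures. For $5\leq n\leq 8$ there is a right-angled polytope $P^n\subset\matH^n$ of finite volume whose facets have adjacency graph $G_n$, see \cite{ALR, PV, ERT}. This is all we need to know about $P^n$.

We identify a half-integral root with the set $x\subset\{0,\ldots,7\}$ of the positions of its minus signs, and call it an \emph{even set}. We write $12$ for $\{1,2\}$, and so on. The sum of two sets is their symmetric difference, and $x_i\in\matZ_2$ equals $1$ precisely when $i\in x$. For $\epsilon\in\matZ_2$ put
$$A_i^\epsilon=e_0+(-1)^\epsilon e_i,\qquad B_i^\epsilon=e_7+(-1)^\epsilon e_i.$$
Each $G_n$ contains the roots $A_i^\epsilon$ with $1\leq i\leq n-1$ and the even subsets of $\{1,\ldots,n-1\}$. The graph $G_5$ has no other vertex. The graph $G_6$ has one more, namely $e_6+e_7$, adjacent to all its even sets. The graph $G_7$ has twelve more, namely the $B_i^\epsilon$ with $1\leq i\leq 6$. Taking scalar products we find
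\begin{align*}
A_i^\epsilon\sim A_j^\delta &\iff i\neq j, &
A_i^\epsilon\sim B_j^\delta &\iff (i,\epsilon)=(j,\delta), \\
A_i^\epsilon\sim x &\iff x_i=\epsilon, &
x\sim y &\iff |x+y|=2,
\end{align*}
and in $G_7$ the same rules hold with $A$ and $B$ exchanged.

We now colour each $G_n$, and call $M^n$ the resulting manifold. An integral root and a half-integral root will never have the same colour.

\subsection{The manifolds $M^5$ and $M^6$}
The colour classes are the pairs
$$\{A_i^0,A_i^1\},\qquad \{x,\ x+1234\},$$
together with the singleton $\{e_6+e_7\}$ when $n=6$.

\subsection{The manifold $M^7$}
Rename the indices $4,5,6$ as $1',2',3'$, and set $i''=i$. The three sets $11'$, $22'$, $33'$ are the \emph{blocks}. The colour classes are the quadruples
$$\{A_i^0,A_i^1,B_{i'}^0,B_{i'}^1\},\qquad
\{x,\ x+11'22',\ x+22'33',\ x+11'33'\}.$$
There are six of the first kind and eight of the second, and none contains two adjacent vertices.

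\subsection{The manifold $M^8$}
Identify $\{0,\ldots,7\}$ with the field $\matF_8=\matF_2(\alpha)$, where $\alpha^3=\alpha+1$, by reading binary digits as coefficients of $1,\alpha,\alpha^2$. Addition, denoted $\oplus$, is binary addition without carries. The successive powers of $\alpha$ are
$$1,\ 2,\ 4,\ 3,\ 6,\ 7,\ 5.$$
We give $\pm e_i\pm e_j$ the colour $i\oplus j\in\{1,\ldots,7\}$. Adjacent integral roots share exactly one index, so their colours differ.

Any colouring of the half-integral roots with new colours will do. For instance, one may use eight new colours and paint $x$ according to the sum of its elements in $\matF_8$.

\section{The algebraic fibrations} \label{f:section}

\subsection{States and diagonal maps} \label{states:subsection}
We recall the construction of \cite{JNW}, in a form that is convenient for studying the cusps. Let $G$ be coloured as above. A \emph{state} is a set $S$ of vertices of $G$. To \emph{flip} a colour is to replace $S$ by its symmetric difference with that colour class, and the \emph{orbit} of $S$ consists of the states reached from $S$ by flips. Note that an orbit is closed under taking complements.

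We call a set of vertices \emph{connected}, or \emph{simply connected}, if the flag complex that it spans is so; both terms imply non-empty. An orbit is \emph{legal} if all its states are connected, and \emph{1-legal} if they are all simply connected.

Fix an initial state $S_0$ that \emph{splits a colour}, meaning that some $u\in S_0$ and $v\notin S_0$ have the same colour. Put $\sigma_v=1$ for $v\in S_0$ and $\sigma_v=-1$ otherwise. Let $r_v$ act on $\matR^c$ by the reflection
$$s\longmapsto\sigma_v-s$$
in the coordinate $\kappa(v)$, and trivially in the others. Adjacent vertices use different coordinates, so this defines an affine action of $W$. The linear part of $g\in W$ multiplies the $j$-th coordinate by $(-1)^{\rho(g)_j}$. In particular $\Gamma$ acts by translations.

Let $h(g)$ be the sum of the coordinates of $g(0)$. Then $h(\gamma g)=h(\gamma)+h(g)$ for $\gamma\in\Gamma$ and $g\in W$. The function $h$ takes even values on $\Gamma$, and for $u,v$ as above we have $r_ur_v\in\Gamma$ and $h(r_ur_v)=2$. Thus $h/2$ restricts to a homomorphism of $\Gamma$ onto $\matZ$. We let $f\colon M\to S^1$ be a map that induces it.

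\begin{prop} \label{BB:prop}
If the orbit of $S_0$ is legal, $\ker f_*$ is finitely generated. If it is 1-legal, $\ker f_*$ is finitely presented.
\end{prop}
\begin{proof}
We use \cite[Theorem 4.1]{BB}, in the following form. Let a group act freely and cocompactly on a contractible cube complex. Consider a real function on the complex that is affine on cubes, non-constant on edges, and equivariant with respect to an epimorphism onto $\matZ$. If all its ascending and descending links are connected (respectively, simply connected), the kernel of the epimorphism is finitely generated (respectively, finitely presented).

If $v_1,\ldots,v_k$ are pairwise adjacent, their colours are distinct, and hence
$$h(gr_{v_1}\cdots r_{v_k})=h(g)+\sum_{i=1}^k(-1)^{\rho(g)_{\kappa(v_i)}}\sigma_{v_i}.$$
So $h/2$ extends to such a function on the Davis complex. The formula also shows that the ascending link at $g$ is spanned by the state obtained from $S_0$ by flipping the colours $j$ with $\rho(g)_j=1$. The descending link is spanned by the complementary state.
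\end{proof}

We will build simply connected sets one vertex at a time, by means of the following rule. The \emph{link of $v$ in $T$} is the set of neighbours of $v$ that belong to $T$.

\begin{lemma} \label{add:lemma}
If $T$ is simply connected and the link of $v\notin T$ in $T$ is connected, then $T\cup\{v\}$ is simply connected.
\end{lemma}
\begin{proof}
We are attaching a cone over a connected subcomplex, so van Kampen's theorem applies.
\end{proof}

\subsection{Legal orbits for $P^5$ and $P^6$}
Let $S_0$ contain exactly one vertex of each colour.

\begin{prop} \label{56:prop}
The orbit of $S_0$ is legal.
\end{prop}
\begin{proof}
A state $S$ in the orbit contains exactly one vertex from each of the coloured pairs. In particular it contains a simplex with vertices $A_1^{a_1},\ldots,A_{n-1}^{a_{n-1}}$. An even set $x$ is adjacent to a vertex of this simplex unless $x_i\neq a_i$ for all $i$, so there is at most one exception. If $x$ is the exception, its neighbours $x+12$ and $x+34$ form a colour class, so one of them lies in $S$ and joins $x$ to the simplex. When $n=6$, the remaining vertex $e_6+e_7$ is adjacent to each of the eight even sets in $S$.
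\end{proof}

\subsection{A 1-legal orbit for $P^7$}
Let $S_0$ consist of the six roots $A_i^0$, the roots $B_k^0$ and $B_{k'}^1$ for $k=1,2,3$, and the even sets $x$ on which the function
$$q(x)=x_1(x_2+x_{2'})+x_2(x_3+x_{3'})+x_3(x_1+x_{1'})\in\matZ_2$$
equals $1$. For each index $i$, a state $S$ in the orbit contains exactly one of $A_i^0,A_i^1$ and exactly one of $B_i^0,B_i^1$. We denote them by
$$A_i=A_i^{a_i},\qquad B_i=B_i^{b_i},$$
and regard $a,b\in\matZ_2^6$ as sets of indices. We will use only two further properties of $S$.

\begin{lemma} \label{parity:lemma}
Every state $S$ in the orbit satisfies the following.
\begin{enumerate}
\item[(a)] The set $a+b$ has exactly one element in each block.
\item[(b)] If $z$ is an even set and $i,j$ lie in different blocks, $S$ contains at least one of
$$z,\qquad z+ij,\qquad z+i'j',\qquad z+ii'jj'.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The sum $a_i+b_{i'}+a_{i'}+b_i$ equals $1$ for $S_0$ and is unchanged by flips. This gives (a).

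For (b), we show that $S$ contains an odd number of the four sets. They form two pairs $\{y,y+w\}$, with $w=ii'jj'$ and $y=z,\ z+ij$. Each pair has a single colour, so flips preserve the parity in question and we may take $S=S_0$. By the cyclic symmetry of $q$ we may also take $w=11'22'$. Then
$$q(y)+q(y+w)=y_2+y_{2'}+y_3+y_{3'},$$
and this takes different values at $y=z$ and $y=z+ij$.
\end{proof}

\begin{prop} \label{7:prop}
The orbit of $S_0$ is 1-legal.
\end{prop}
\begin{proof}
Properties (a) and (b) are preserved by the following automorphisms of $G_7$: the exchange of $A$ and $B$, the permutations of the indices that send blocks to blocks, and the sign change of an even set $z$ of coordinates, which adds $z$ to $a$, to $b$, and to every even set. By (a), one of $a,b$ has even cardinality. So we may suppose that
$$a=1231'2'3',\qquad b=123.$$
The $A_i$ span a simplex, and so do the $B_i$. For $k=1,2,3$ we have $A_k\sim B_k$, and there are no other edges between the two simplices. An even set $x$ satisfies
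$$x\sim A_i\iff i\in x,\qquad x\sim B_k\iff k\in x,\qquad x\sim B_{k'}\iff k'\notin x.$$
Disjoint non-empty even sets differ in at least four elements. Therefore
\begin{equation} \label{common:eqn}
\text{two adjacent non-empty even sets have a common neighbour } A_i.
\end{equation}

We start from the simplex spanned by the $A_i$, and add the other vertices of $S$ one at a time, in five rounds. By Lemma \ref{add:lemma} it suffices to check that each has a connected link in the set of its predecessors.

\smallskip\noindent
\emph{1. The even sets in $S$ that meet $123$.} The link of $x$ consists of the non-empty simplex $\{A_i\mid i\in x\}$ and of some even sets, each joined to this simplex by (\ref{common:eqn}).

\smallskip\noindent
\emph{2. The roots $B_1,B_2,B_3$, in this order.} Call one of the pairs $12$, $13$, $23$ \emph{covered} if some even set in $S$ contains it. By (b), one of
$$12,\qquad 13,\qquad 122'3',\qquad 132'3'$$
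is in $S$, so $12$ or $13$ is covered. The same holds for any two of the three pairs, so after permuting the blocks we may suppose that both $12$ and $13$ are covered. The link of $B_k$ consists of $A_k$, of some even sets adjacent to $A_k$, and of the simplex $\{B_l\mid 1\leq l<k\}$. For $k=1$ this simplex is empty. For $k=2,3$ an even set in $S$ containing $1$ and $k$ joins it to $A_k$.

\smallskip\noindent
\emph{3. The roots $B_{1'},B_{2'},B_{3'}$.} The link contains the triangle $B_1B_2B_3$. Its other vertices are roots $B_{l'}$ or even sets that meet $123$, so each is adjacent to a vertex of the triangle.

\smallskip\noindent
\emph{4. Those of $1'2'$, $1'3'$, $2'3'$ that are in $S$.} We treat $2'3'$, the others being analogous. The link consists of the edge $A_{2'}A_{3'}$, of some even sets joined to this edge by (\ref{common:eqn}), and of $B_{1'}$. By (b), one of
$$22',\qquad 32',\qquad 23',\qquad 33'$$
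is in $S$. It belongs to the link and is adjacent to $B_{1'}$.

\smallskip\noindent
\emph{5. The empty set, if it is in $S$.} The link consists of the triangle $B_{1'}B_{2'}B_{3'}$ and of some sets with two elements. Each of these misses one of $1',2',3'$, and is thus adjacent to a vertex of the triangle.
\end{proof}

\subsection{A 1-legal orbit for $P^8$}
We consider graphs $N$ on the vertex set $\matF_8=\{0,\ldots,7\}$, regarded as sets of edges and added modulo $2$. Each defines a set of $56$ integral roots
$$R(N)=\{\pm(e_i+e_j)\mid ij\in N\}\ \cup\ \{\pm(e_i-e_j)\mid i\neq j,\ ij\notin N\}.$$
Two operations are easily read on $N$.
\begin{itemize}
\item Flipping the colour $d\in\{1,\ldots,7\}$ turns $R(N)$ into $R(N+L_d)$, where $L_d$ is the matching $\{ij\mid i\oplus j=d\}$.
\item Changing the signs of the coordinates in any subset $x$ turns $R(N)$ into $R(N+K_x)$, where $K_x$ consists of all the edges between $x$ and its complement. The passage from $N$ to $N+K_x$ is called \emph{switching}.
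\end{itemize}
The graphs $K_x$ and their complements form an additive group, and we write $\equiv$ for congruence modulo this group.

For $t\in\matF_8$, let $Z_t$ be the heptagon with consecutive vertices $t\oplus1,\ t\oplus\alpha,\ \ldots,\ t\oplus\alpha^6$, together with the isolated vertex $t$. We say that $N$ is \emph{heptagonal} if $N\equiv Z_t$ for some $t$. Our initial state is
$$S_0=R(Z_0).$$

\begin{lemma} \label{orbit:lemma}
The integral roots of any state in the orbit form a set $R(N)$ with $N$ heptagonal.
\end{lemma}
\begin{proof}
The sum of the three graphs
\begin{gather*}
Z_0=\{12,24,43,36,67,75,51\},\qquad L_1=\{01,23,45,67\},\\
Z_3=\{21,17,70,05,54,46,62\}
\end{gather*}
is the union of the complete graphs on $0157$ and on $2346$, that is, the complement of $K_{0157}$. Hence $Z_0+L_1\equiv Z_3$. Applying the permutation $i\mapsto t\oplus di$ of $\matF_8$ we get $Z_t+L_d\equiv Z_{t\oplus 3d}$ for all $t$ and all $d\neq0$. So flips preserve the heptagonal graphs.
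\end{proof}

\begin{lemma} \label{integral:lemma}
If $N$ is heptagonal, $R(N)$ is simply connected.
\end{lemma}
\begin{proof}
Let $H$ be the graph on the sixteen vectors $\pm e_i$ in which $u$ and $v$ are joined when $u+v\in R(N)$. The roots in $R(N)$ are the edges of $H$, and two roots are adjacent exactly when the edges share an endpoint. The edges at each vertex of $H$ therefore span a simplex. The union of these sixteen simplices contains the 1-skeleton of the complex spanned by $R(N)$. It deformation retracts to a subdivided copy of $H$, if we shrink each simplex to the segments joining its barycentre to its vertices. A triangle in this copy of $H$ is null-homotopic in the complex, since its three edges are pairwise adjacent roots. So it is enough to prove that the flag complex of $H$ is simply connected.

Switching does not change $H$ up to isomorphism. We may thus suppose that $N$ is either $Z_t+K_{\{t\}}$ or the complement of $Z_t$. In both cases $N$ is a cone with apex $t$, over a heptagon or over the complement of a heptagon.

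The vectors $e_i$ span a copy of $N$ in $H$, and so do the vectors $-e_i$. We call the other edges \emph{bridges}: they join $e_i$ to $-e_j$ whenever $i$ and $j$ are distinct and not adjacent in $N$. In the flag complex of $H$, collapse each of the two cones to a point. This preserves the homotopy type and leaves two vertices joined by the bridges. It remains to show that all the bridges are homotopic relative to these two vertices.

Two bridges that lie in a triangle are homotopic. The non-neighbours of a vertex $i\neq t$ span a connected subgraph of $N$, namely a path with four vertices in the first case and an edge in the second. Hence any two bridges with a common endpoint in $H$ are homotopic. Finally, in both cases the complement of $N$ contains a 7-cycle. It lifts to a 14-cycle of bridges that visits every $\pm e_i$ with $i\neq t$, and therefore touches every bridge.
\end{proof}

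The next lemma will take care of the half-integral roots.

\begin{lemma} \label{edges:lemma}
In a heptagonal graph, any six vertices span at least one edge, and all the edges lie in one component.
\end{lemma}
\begin{proof}
Say that a vertex $k\neq i,j$ \emph{separates} $i$ and $j$ if it is adjacent to exactly one of them. In $Z_t$, a pair at distance three along the heptagon is separated by four vertices, and any other pair by two. Taking the complement preserves the number $m$ of vertices that separate a given pair, and switching preserves it or replaces it with $6-m$. So in a heptagonal graph every pair is separated by at least two vertices.

Suppose that six vertices span no edge. Their sets of neighbours are subsets of the two remaining vertices, so two of these sets coincide. This gives a pair that nothing separates, a contradiction.

Suppose that two components contain edges. The smaller one has two, three, or four vertices, and a pair in it can be separated only by vertices in it. So it has four vertices, each of which separates every pair among the other three. This is impossible, since of any three vertices, two are both neighbours or both non-neighbours of the fourth.
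\end{proof}

\begin{prop} \label{8:prop}
The orbit of $S_0$ is 1-legal.
\end{prop}
\begin{proof}
By Lemmas \ref{orbit:lemma} and \ref{integral:lemma}, a state in the orbit consists of a simply connected set $R(N)$, with $N$ heptagonal, and of some half-integral roots. We add the latter in any order. By Lemma \ref{add:lemma} we need only check that each root $x$ so added has a connected link in the set of its predecessors.

Changing the signs of the coordinates in $x$ is an automorphism of $G_8$ that switches $N$, so we may suppose that $x=\frac12(1,\ldots,1)$. Its neighbours in $R(N)$ are then the roots $e_i+e_j$ with $ij\in N$. They span the line graph of $N$, which is non-empty and connected by Lemma \ref{edges:lemma}. Any half-integral neighbour of $x$ has six positive coordinates. By the same lemma two of them form an edge $ij\in N$, so this neighbour is adjacent to $e_i+e_j$. Hence the link is connected.
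\end{proof}

\subsection{The restriction of $f$ to a cusp}
Each of our initial states splits a colour, and so defines a map $f\colon M^n\to S^1$ with $f_*$ surjective.

\begin{prop} \label{cusp:prop}
For $5\leq n\leq 8$, the homomorphism $f_*$ vanishes on the fundamental group of some cusp of $M^n$.
\end{prop}
\begin{proof}
Let $y=\{1\}$, and for $1\leq i\leq n-1$ consider the vertices
$$u_i=A_i^{y_i},\qquad v_i=y+\{i\}$$
of $G_n$. By the rules of Section \ref{polytopes:subsection}, the only non-adjacent pairs among them are the pairs $\{u_i,v_i\}$. Their reflections thus generate a product of $n-1$ infinite dihedral groups, and the elements $(r_{u_i}r_{v_i})^2$ generate a subgroup $\Lambda\cong\matZ^{n-1}$.

Since $u_i$ is integral and $v_i$ is not, their colours differ, so the actions of $r_{u_i}$ and $r_{v_i}$ on $\matR^c$ commute. Hence $\Lambda$ acts trivially on $\matR^c$, and in particular $\Lambda<\ker f_*$. A free abelian subgroup of $\Gamma$ of rank at least two lies in a cusp subgroup $\Pi$. As $\Pi$ is virtually $\matZ^{n-1}$, the index of $\Lambda$ in $\Pi$ is finite, and therefore $f_*(\Pi)=0$.
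\end{proof}

\subsection{The infinite cyclic coverings}
We can now conclude.

\begin{proof}[Proof of Theorem \ref{main:teo}]
Assertions (1) and (3) follow from Proposition \ref{BB:prop}, applied to the orbits of Propositions \ref{56:prop}, \ref{7:prop}, and \ref{8:prop}. The cusp of Proposition \ref{cusp:prop} has rank $n-1$, and the infinite cyclic covering $\widetilde M^n\to M^n$ is trivial over it. Its preimage consists of infinitely many disjoint isometric copies of it, which gives (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Adamaszek, \emph{Clique complexes and graph powers}, Israel J. Math. \textbf{196} (2013), 295--319; arXiv:1104.0433.

\bibitem{ALR} I. Agol, D. Long, A. Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. \textbf{153} (2001), 599--621.

\bibitem{BB} M. Bestvina, N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

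\bibitem{D} M. Davis, \emph{The geometry and topology of Coxeter groups}, London Math. Soc. Monographs \textbf{32}, Princeton University Press, 2008.

\bibitem{ERT} B. Everitt, J. Ratcliffe, S. Tschantz, \emph{Right-angled Coxeter polytopes, hyperbolic six-manifolds, and a problem of Siegel}, Math. Ann. \textbf{354} (2012), 871--905.

\bibitem{F} S. P. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. \textbf{160} (2024).

\bibitem{G} L. Guo, \emph{Infinitely many commensurability classes of hyperbolic 7-manifolds that fiber over the circle}, arXiv:2611.30871.

\bibitem{IMM} G. Italiano, B. Martelli, M. Migliorini, \emph{Hyperbolic manifolds that fibre algebraically up to dimension 8}, J. Inst. Math. Jussieu \textbf{23} (2024); arXiv:2010.10200.

\bibitem{IMM2} G. Italiano, B. Martelli, M. Migliorini, \emph{Hyperbolic 5-manifolds that fiber over $S^1$}, Invent. Math. \textbf{231} (2023), 1--38.

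\bibitem{IMN} G. Italiano, M. Migliorini, A. Ng, \emph{Improved algebraic fibrations of high-dimensional hyperbolic groups}, arXiv:2606.05091.

\bibitem{JNW} K. Jankiewicz, S. Norin, D. T. Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu \textbf{20} (2021), 957--987.

\bibitem{K} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020), 451--486.

\bibitem{LMP} C. Llosa Isenrich, B. Martelli, P. Py, \emph{Hyperbolic groups containing subgroups of type ${\rm F}_3$ not ${\rm F}_4$}, J. Differential Geom. (2024); arXiv:2112.06531.

\bibitem{MMV} J. Meier, H. Meinert, L. VanWyk, \emph{Higher generation subgroup sets and the $\Sigma$-invariants of graph groups}, Comment. Math. Helv. \textbf{73} (1998), 22--44.

\bibitem{PV} L. Potyagailo, E. Vinberg, \emph{On right-angled reflection groups in hyperbolic spaces}, Comment. Math. Helv. \textbf{80} (2005), 63--73.

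\bibitem{S} J. J. Seidel, \emph{A survey of two-graphs}, Colloquio Internazionale sulle Teorie Combinatorie (Roma, 1973), Tomo I, Accad. Naz. Lincei, Rome, 1976, 481--511.

\end{thebibliography}

\end{document}
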